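\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Interior convergence of vorticity by an $L^1$ estimate]{Interior Convergence of Vorticity in the 2D Viscosity Limit by an $L^1$ Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seis, Wiedemann and Wo\'znicki state that uniform interior $L^p$ bounds, $p>2$, on the vorticities of planar no-slip flows imply their local strong convergence in the viscosity limit, on any finite time interval. We give a short proof, based on one weighted $L^1$ estimate, of this convergence in every region that the limit flow does not feed from the boundary. This yields their conclusion for short times with no further hypothesis, and for all times if, for instance, the limit vorticity is in $L^r(\Omega)$ for some $r>1$. We do not obtain the statement in full generality. We show that the original proof has a gap in the passage from short to long times, and that the absence of inflow is equivalent to the uniqueness property used at that point.
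\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a smooth bounded domain $\Omega\subset\R^2$, a time $0<T<\infty$ and an exponent $2<p<\infty$. We study, as $\nu\to0$, the solutions of
\begin{equation}\label{NS}\tag{NS}
\p_t u^\nu+\DIV(u^\nu\otimes u^\nu)+\nabla\pi^\nu=\nu\Delta u^\nu,\qquad \DIV u^\nu=0,\qquad u^\nu|_{\p\Omega}=0 .
\end{equation}
The data $u_0^\nu$ belong to $L^2_\sigma(\Omega)$, the closure in $L^2$ of the divergence-free test fields. By the classical theory \cite{Temam}, there is a unique solution $u^\nu\in C([0,T];L^2_\sigma(\Omega))$, it is smooth for $t>0$, and its energy does not increase. The vorticity $\omega^\nu=\curl u^\nu$ satisfies
\begin{equation}\label{NSV}\tag{NSV}
\p_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu ,
\end{equation}
and the expected limit is the Euler system in vorticity form,
\begin{equation}\label{EV}\tag{EV}
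\p_t\omega+u\cdot\nabla\omega=0,\qquad \omega=\curl u,\qquad \DIV u=0 .
\end{equation}

We work under the two hypotheses of Seis, Wiedemann and Wo\'znicki \cite{SWW}.

\begin{Ass}\label{A1}
The data satisfy $E:=\sup_\nu\|u_0^\nu\|_{L^2(\Omega)}<\infty$, and $\omega_0^\nu\to\omega_0$ in $L^p_{loc}(\Omega)$.
\end{Ass}

\begin{Ass}\label{A2}
For each compact $K\subset\Omega$, we have $\sup_\nu\sup_{0<t<T}\|\omega^\nu(t)\|_{L^p(K)}<\infty$.
\end{Ass}

Theorem~1.3 of \cite{SWW} asserts that a subsequence of $\omega^\nu$ then converges to a weak solution of \eqref{EV} in $C([0,T'];L^q_{loc}(\Omega))$, for all $T'<T$ and $q<p$, and that the local enstrophy dissipation tends to zero. Our result involves one more notion. Put
\[
Q=[0,T]\times\Omega,\qquad D=\p_t+u\cdot\nabla,\qquad d(x)=\dist(x,\p\Omega),
\]
where $u$ is the limit velocity. Openness and compact support are understood relative to $Q$, so test functions need not vanish at $t=0$ or $t=T$. We call an open set $O\Subset Q$ \emph{screened} if
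\begin{equation}\label{screened}
\inf\Big\{\int_Q(D\phi)_+\ :\ \phi\in C_c^\infty(Q),\ \phi\ge\mathbf 1_O\Big\}=0 .
\end{equation}
This expresses that no fluid reaches $O$ from $\p\Omega$, since $\phi$ has to increase from $0$ to $1$ along any trajectory that does.

\begin{thm}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. Along a subsequence, $u^\nu\to u$ locally uniformly in $Q$, and $\omega=\curl u$ is a weak solution of \eqref{EV} with datum $\omega_0$. If $O$ is screened, $\chi\in C_c^\infty(O)$ and $1\le q<p$, then
\begin{equation}\label{concl}
\chi\omega^\nu\to\chi\omega\quad\text{in }C([0,T];L^q(\Omega)),\qquad\quad \nu\int_Q\chi|\nabla\omega^\nu|^2\to0 .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] For each open $U\Subset\Omega$ there is $T_U>0$ such that $[0,T_U)\times U$ is screened.
\item[(b)] If
\begin{equation}\label{B}\tag{B}
\liminf_{\delta\to0}\frac1\delta\int_0^T\!\!\int_{\{d<\delta\}}(u\cdot\nabla d)_+\diff x\diff t=0,
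\end{equation}
then every open $O\Subset Q$ is screened. In that case $\omega^\nu\to\omega$ in $C([0,T];L^q_{loc}(\Omega))$, and $\nu\int_0^T\!\int_K|\nabla\omega^\nu|^2\to0$ for each compact $K\subset\Omega$.
\end{enumerate}
\end{thm}

Condition \eqref{B} concerns only the limit, so it allows arbitrarily large vorticity in a shrinking boundary layer. It holds if $\omega\in L^1(0,T;L^r(\Omega))$ for some $r>1$, and also if $u$ is continuous up to the boundary; see Remark~\ref{remB}.

\emph{Theorem~\ref{main} falls short of the statement in \cite{SWW}, which has no hypothesis on inflow. We can neither prove nor disprove that statement.} The proof given there does not establish it either, for the following reason (we use the numbering of the arXiv version). Lemma~6.3 of \cite{SWW} shows that a convergence defect vanishes on $[0,T_K]\times K$, using that it vanishes initially on a set \emph{larger} than $K$. Step~1 of the final proof then restarts the argument at time $T_K$, when the defect is known to vanish only on $K$. Working with larger sets shortens the time steps, and nothing forces their sum to reach $T$. As it stands, the argument reaches only the short-time statement (a).

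Appendix~\ref{app} shows that this is a real obstruction. The restart amounts to the claim that nonnegative subsolutions of the transport equation with zero datum vanish, and this claim is equivalent to all sets being screened (Proposition~\ref{equiv}). So Theorem~\ref{main} gives the full conclusion of \cite{SWW}, including the endpoint $T'=T$, whenever that claim is true. The claim follows neither from the interior equations and bounds (Example~\ref{ex1}) nor from finite energy, interior smoothness and the boundary condition (Example~\ref{ex2}).

We turn to earlier work. Kato's criterion \cite{Kato} describes the no-slip viscosity limit through the dissipation near the wall. The interior point of view is due to Constantin and Vicol \cite{CV}; see also \cite{CLNV}. Without boundaries, strong convergence of the vorticity was proved in \cite{CDE,CCS,NSW}. For Navier slip conditions it is proved in \cite{DW,Demmel}; there the limit vorticity is globally in $L^p$, so that \eqref{B} holds. For no-slip flows, Barker, Lopes Filho and Nussenzveig Lopes \cite{BLN} derive interior vorticity bounds from interior velocity bounds, up to a time that depends on the compact set, as in (a).

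The idea of our proof is to compare $\omega^\nu$ directly with a mollification of $\omega$. The resulting $L^1$ estimate (Lemma~\ref{key}) is used twice. It first shows that the weak limit of $|\omega^\nu-\omega|$ is a subsolution, and then it gives convergence uniformly in time. This replaces the Lagrangian flow, the dual transport problem, and the separate arguments for continuity and uniformity in time in \cite{SWW}.

Several ingredients are borrowed. Viewing a defect as a subsolution is the idea of \cite{SWW}, and our treatment of the dissipation follows that paper. The two lemmas of Section~\ref{prelim} are due to DiPerna and Lions \cite{DL}, and the comparison with a mollified solution is in the spirit of their stability theory. The use of $L^1$ estimates with shrinking cutoffs goes back to Kruzhkov \cite{Kru}, and shrinking cutoffs are also used in \cite{BLN}. Condition \eqref{B} is a time-integrated form of a uniqueness criterion of Crippa, De Rosa, Inversi and Nesi \cite{CDIN}.

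\section{Preliminaries}\label{prelim}

In this section, $u\in C(Q)\cap L^\infty(0,T;W^{1,2}_{loc}(\Omega))$ is any divergence-free field, and $f\in L^\infty(0,T;L^2_{loc}(\Omega))$. We write $f_\eps=\eta_\eps*f$ for the standard mollification in space.

\begin{lem}\label{comm}
For each compact $K\subset\Omega$, the commutator $r_\eps[f]:=u\cdot\nabla f_\eps-\DIV(uf)_\eps$ tends to zero in $L^1((0,T)\times K)$.
\end{lem}

\begin{proof}
At a fixed time,
\[
r_\eps[f](x)=\int f(x-\eps z)\,\frac{u(x)-u(x-\eps z)}{\eps}\cdot\nabla\eta(z)\diff z .
\]
Hence $\|r_\eps[f]\|_{L^1(K)}\le C\|\nabla u\|_{L^2(K')}\|f\|_{L^2(K')}$ for a compact neighbourhood $K'$ of $K$ and small $\eps$. If $f$ is smooth, then $r_\eps[f]=u\cdot\nabla f_\eps-(u\cdot\nabla f)_\eps\to0$ in $L^1(K)$. The claim follows by density at each time and dominated convergence in time.
\end{proof}

We call a locally integrable $f$ a \emph{subsolution with datum $f_0$} if
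\[
\int_Q f\,D\phi+\int_\Omega f_0\,\phi(0)\ge0\qquad\text{for all }0\le\phi\in C_c^\infty(Q)\text{ with }\phi(T)=0,
\]
and a \emph{solution} if equality always holds. By approximation, one may equivalently use Lipschitz test functions, or those vanishing near $t=T$.

\begin{lem}\label{renorm}
Let $f_0\in L^2_{loc}(\Omega)$, and let $\beta\in C^1(\R)$ have bounded derivative. If $f$ is a solution with datum $f_0$, then $\beta(f)$ is a solution with datum $\beta(f_0)$. The same holds for subsolutions if $\beta'\ge0$.
\end{lem}

\begin{proof}
Let $f$ be a subsolution, and set $f=f_0$ and $u=0$ for $t<0$. Then $\p_tf+\DIV(uf)\le0$ in distributions on $(-\infty,T)\times\Omega$. Away from $\p\Omega$, this gives
\[
\p_tf_\eps\le r_\eps[f]-u\cdot\nabla f_\eps ,
\]
with a locally bounded right-hand side. Mollify in time, multiply by $\beta'$ of the mollified function, and remove the time mollification. The result is
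\[
\p_t\beta(f_\eps)+\DIV(u\beta(f_\eps))\le\beta'(f_\eps)\,r_\eps[f].
\]
Now let $\eps\to0$ and use Lemma~\ref{comm}. For a solution, all inequalities are equalities and the sign of $\beta'$ plays no role.
\end{proof}

\section{Convergence of the velocity field}

The following compactness statement is in the spirit of \cite{CV,SWW}. From now on, Assumptions \ref{A1} and \ref{A2} are in force.

\begin{lem}\label{vel}
Along a subsequence, $u^\nu$ converges locally uniformly in $Q$ to a field
\[
u\in C(Q)\cap L^\infty(0,T;L^2_\sigma(\Omega))\cap L^\infty(0,T;W^{1,p}_{loc}(\Omega)).
\]
With $\omega=\curl u$, we have $\omega^\nu(t)\rightharpoonup\omega(t)$ in $L^p_{loc}(\Omega)$ for every $t\in[0,T]$, and $\omega$ is a solution with datum $\omega(0)=\omega_0$. Moreover, each $\omega^\nu$ belongs to $C([0,T];L^2_{loc}(\Omega))$.
\end{lem}

\begin{proof}
Since $\Delta u^\nu=\nabla^\perp\omega^\nu$, the interior Calder\'on--Zygmund estimate gives
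\begin{equation}\label{CZ}
\|u^\nu(t)\|_{W^{1,p}(B)}\le C_B\big(\|\omega^\nu(t)\|_{L^p(2B)}+E\big)
\end{equation}
for every disc $B$ with $2B\Subset\Omega$. The right-hand side is bounded uniformly in $\nu$ and $t\in[0,T]$, the endpoints being included by weak lower semicontinuity. For divergence-free $\Phi\in C_c^\infty(\Omega)$, \eqref{NS} gives
\[
\Big|\frac{\diff}{\diff t}\int_\Omega u^\nu\cdot\Phi\Big|\le E^2\|\nabla\Phi\|_{L^\infty}+\nu E\|\Delta\Phi\|_{L^2}.
\]
Such $\Phi$ are dense in $L^2_\sigma(\Omega)$. By the Arzel\`a--Ascoli theorem, there are a subsequence and a weakly continuous $u\colon[0,T]\to L^2_\sigma(\Omega)$ such that $u^\nu(t_\nu)\rightharpoonup u(t)$ whenever $t_\nu\to t$. By \eqref{CZ} and the compact embedding $W^{1,p}(B)\subset C(\overline B)$, this convergence is locally uniform in $\Omega$. Thus $u$ is continuous and $u^\nu\to u$ locally uniformly in $Q$. The bound \eqref{CZ} also gives the regularity of $u$ and the weak convergence of $\omega^\nu(t)$, so we can pass to the limit in the weak form of \eqref{NSV}.

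Finally, fix $\nu$ and $\zeta\in C_c^\infty(\Omega)$. Then
\[
(\p_t-\nu\Delta)(\zeta\omega^\nu)=\omega^\nu(u^\nu\cdot\nabla\zeta+\nu\Delta\zeta)-\DIV(\zeta u^\nu\omega^\nu+2\nu\omega^\nu\nabla\zeta)
\]
lies in $L^\infty(0,T;H^{-1}(\R^2))$, and $\zeta\omega_0^\nu\in L^2$. The $L^2$ theory of the heat equation yields $\zeta\omega^\nu\in C([0,T];L^2)$.
\end{proof}

\section{Convergence of the vorticity}

The proof rests on the following estimate.

\begin{lem}\label{key}
Let $0\le\phi\in C_c^\infty(Q)$. For small $\eps$ and all $t\in[0,T]$,
\begin{equation}\label{L1}
\int_\Omega\big(\phi\,|\omega^\nu-\omega_\eps|\big)(t)\le\int_0^t\!\!\int_\Omega|\omega^\nu-\omega|\,D\phi+R(\nu,\eps),
\end{equation}
where $R$ does not depend on $t$, and $\lim_{\eps\to0}\limsup_{\nu\to0}R(\nu,\eps)=0$.
\end{lem}

\begin{proof}
Near the support of $\phi$, the function $\omega_\eps$ is Lipschitz in time, has bounded space derivatives of all orders, and satisfies $D\omega_\eps=r_\eps[\omega]$. So $w=\omega^\nu-\omega_\eps$ solves
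\[
\p_tw+u^\nu\cdot\nabla w-\nu\Delta w=h,\qquad h:=-r_\eps[\omega]-(u^\nu-u)\cdot\nabla\omega_\eps+\nu\Delta\omega_\eps .
\]
Multiply by $\phi F'(w)$, where $F(s)=\sqrt{s^2+\sigma^2}$, and integrate by parts. Dropping the term $\nu\phi F''(w)|\nabla w|^2\ge0$ and letting $\sigma\to0$, we find
\[
\int_\Omega(\phi|w|)(t)\le\int_\Omega(\phi|w|)(0)+\int_0^t\!\!\int_\Omega\Big(|w|\,(\p_t\phi+u^\nu\cdot\nabla\phi+\nu\Delta\phi)+\phi|h|\Big).
\]
This implies \eqref{L1} with
\[
R=\int_\Omega(\phi|w|)(0)+\int_Q\Big(|\omega-\omega_\eps||D\phi|+|w|\,\big|(u^\nu-u)\cdot\nabla\phi+\nu\Delta\phi\big|+\phi|h|\Big).
\]
For fixed $\eps$, Lemma~\ref{vel} and Assumptions \ref{A1} and \ref{A2} give
\[
\lim_{\nu\to0}R=\int_\Omega\phi(0)\,|\omega_0-(\omega_0)_\eps|+\int_Q\Big(|\omega-\omega_\eps||D\phi|+\phi\,|r_\eps[\omega]|\Big).
\]
By Lemma~\ref{comm}, this tends to zero with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
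Take the subsequence of Lemma~\ref{vel}. After one more extraction, $|\omega^\nu-\omega|$ converges weakly* to some $g\ge0$ in $L^\infty(0,T;L^p(K))$, for every compact $K\subset\Omega$. Let $O$ be screened. It suffices to prove \eqref{concl} for $\chi\ge0$.

\emph{Step 1: $g=0$ in $O$.} Take $t=T$ in \eqref{L1}, and let first $\nu\to0$ and then $\eps\to0$. This shows that $g$ is a subsolution with datum zero. By Lemma~\ref{renorm}, so is $\tanh g$. Testing with $(T-t)\phi$, where $\phi\ge\mathbf 1_O$, we get
\[
\int_O\tanh g\le\int_Q\phi\tanh g\le\int_Q(T-t)\,(\tanh g)\,D\phi\le T\int_Q(D\phi)_+ .
\]
By \eqref{screened}, $g=0$ almost everywhere in $O$.

\emph{Step 2: uniform convergence.} As $D\chi$ is supported in $O$, Step~1 gives $\int_Q|\omega^\nu-\omega||D\chi|\to0$. Hence \eqref{L1} with $\phi=\chi$ yields
\[
\lim_{\eps\to0}\,\limsup_{\nu\to0}\,\sup_{t\in[0,T]}\|\chi(\omega^\nu-\omega_\eps)(t)\|_{L^1(\Omega)}=0 .
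\]
By the triangle inequality, $\chi\omega^\nu$ is a Cauchy sequence in $C([0,T];L^1(\Omega))$, and its limit is $\chi\omega$ by Lemma~\ref{vel}. Interpolation with Assumption~\ref{A2} gives convergence in $C([0,T];L^q(\Omega))$ for all $q<p$.

\emph{Step 3: dissipation.} Multiplying \eqref{NSV} by $2\chi\omega^\nu$ gives
\[
2\nu\int_Q\chi|\nabla\omega^\nu|^2=\int_Q(\omega^\nu)^2(\p_t\chi+u^\nu\cdot\nabla\chi+\nu\Delta\chi)-\Big[\int_\Omega\chi(\omega^\nu)^2\Big]_{t=0}^{t=T}.
\]
Apply Step~2 with $q=2$ to a cutoff in $O$ that equals one on the support of $\chi$. It shows that $t\mapsto\int_\Omega\chi\omega^2$ is continuous and that the right-hand side tends to
\[
\int_Q\omega^2D\chi-\Big[\int_\Omega\chi\omega^2\Big]_{t=0}^{t=T}.
\]
This is zero, because $\omega^2$ is a solution with datum $\omega_0^2$: use Lemma~\ref{renorm} with $\beta(s)=s^2/(1+s^2/M)$ and let $M\to\infty$.

\emph{Step 4: screened sets.} Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,\frac14]$ and $H=1$ on $[\frac12,\infty)$.

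For (a), choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $U$, and $L>\max_Q|u\cdot\nabla\zeta|$. Then $\phi=H(\zeta-Lt)$ satisfies $D\phi\le0$, and $\phi=1$ on $U$ up to the time $T_U=\min\{T,\frac1{2L}\}$.

For (b), take $\phi=H(d/\delta)$. If $\delta$ is small, then $\phi\in C_c^\infty(Q)$, $\phi=1$ on $O$, and $(D\phi)_+\le C\delta^{-1}(u\cdot\nabla d)_+\mathbf 1_{\{d<\delta\}}$. So \eqref{B} implies \eqref{screened}.
\end{proof}

\begin{rem}\label{remB}
Since $u(t)\in L^2_\sigma(\Omega)$, the normal component of $u$ vanishes weakly on $\p\Omega$. If $u$ is continuous up to the boundary, it vanishes pointwise, and \eqref{B} follows at once. If $u\in L^1(0,T;W^{1,1}(\Omega))$, then $u\cdot\nabla d$ has zero trace, and integration along normals gives
\[
\frac1\delta\int_0^T\!\!\int_{\{d<\delta\}}|u\cdot\nabla d|\le C\int_0^T\!\!\int_{\{d<\delta\}}\big(|\nabla u|+|u|\big)\to0 .
\]
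This covers the case $\omega\in L^1(0,T;L^r(\Omega))$ with $1<r\le2$. Indeed, the stream function is constant on each boundary component, so $\|u\|_{W^{1,r}}\le C(\|\omega\|_{L^r}+\|u\|_{L^2})$ by elliptic regularity.

In terms of Assumption~\ref{A2}, it is therefore enough that
\[
\limsup_{\nu\to0}\,\sup_{0<t<T}\int_{\{d>\delta\}}|\omega^\nu|^p\diff x\le C\delta^{-a}\qquad\text{for all }\delta>0\text{ and some }0\le a<p-1 .
\]
H\"older's inequality on dyadic layers then gives $\omega\in L^\infty(0,T;L^r(\Omega))$ for $r<p/(a+1)$.
\end{rem}

\appendix
\section{Inflow from the boundary}\label{app}

Nothing in this appendix is needed for Theorem~\ref{main}. We first identify the hypothesis that the restart in \cite{SWW} requires.

\begin{prop}\label{equiv}
Let $u$ be as in Section~\ref{prelim}. Every open $O\Subset Q$ is screened if and only if every nonnegative subsolution $m\in L^\infty(0,T;L^2_{loc}(\Omega))$ with datum zero vanishes.
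\end{prop}

\begin{proof}
The `only if' part is Step~1 above. Conversely, suppose that the infimum in \eqref{screened} is $c>0$ for some $O$. The admissible $\phi$ form a convex set, and
\[
\int_Q(D\phi)_+=\max_{0\le m\le1}\int_Qm\,D\phi ,
\]
where $m$ ranges over a convex, weakly* compact subset of $L^\infty(Q)$. For a separately continuous bilinear form on two convex sets, one of them compact, infimum and maximum may be exchanged \cite{Sion}. So there is one $m$ with $0\le m\le1$ and $\int_Qm\,D\phi\ge c$ for all admissible $\phi$. In particular, $m\ne0$. Replacing $\phi$ by $\phi+\lambda\psi$ with $0\le\psi\in C_c^\infty(Q)$ and letting $\lambda\to\infty$, we see that $m$ is a subsolution with datum zero.
\end{proof}

The first example shows that the interior equations and bounds do not suffice for strong convergence.

\begin{ex}\label{ex1}
Translate $\Omega$ so that $\inf_\Omega x_1=0$. Let $\zeta\in C_c^\infty(\R)$ be positive on $(-1,0)$ and zero elsewhere. For $\nu\le1$, let $v^\nu(t,x_1)$ be the bounded solution on the real line of
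\[
\p_tv^\nu+\p_1v^\nu=\nu\p_1^2v^\nu,\qquad v^\nu(0,x_1)=\sqrt\nu\,\zeta(x_1)\sin(x_1/\sqrt\nu).
\]
Then $u^\nu=(1,v^\nu)$ solves the Navier--Stokes equations with constant pressure. The vorticity $\omega^\nu=\p_1v^\nu$ solves the same equation as $v^\nu$, and the maximum principle gives $v^\nu=O(\sqrt\nu)$ and
\[
\omega^\nu=e^{-t}\zeta(x_1-t)\cos\frac{x_1-t}{\sqrt\nu}+O(\sqrt\nu),
\]
uniformly in $[0,T]\times\R$. In $\Omega$, we thus have $\omega_0^\nu=0$, uniformly bounded velocities and vorticities, and $u^\nu\to(1,0)$ uniformly. Yet no subsequence of $\omega^\nu$ converges strongly in $L^1_{loc}(Q)$, however small $T$ is.
\end{ex}

These flows violate the boundary condition. The second example shows that the boundary condition and finite energy do not suffice for the uniqueness claim either. It is a planar variant of the constructions in \cite{Depauw,CDS}.

\begin{ex}\label{ex2}
Let $T=2$, and let $\Omega\supset(0,1)^2$ with $[0,1]\times\{0\}\subset\p\Omega$. We construct a divergence-free $u\in C^\infty(Q)$ of bounded energy, with $u(t)\in C_c^\infty(\Omega)$ for each $t$, and a nonzero solution $0\le m\le1$ with datum zero.

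\emph{Turning a square.} Let $N(z)=(z_1^{2j}+z_2^{2j})^{1/j}$. This function is even and homogeneous of degree two. So all nontrivial orbits of $\nabla^\perp N$ have period $A=|\{N<1\}|\le4$, and half a period maps $z$ to $-z$. Consider $\theta(t)\rho(N)\nabla^\perp N$, where $\theta\in C_c^\infty(0,1)$ has integral $A/2$, and $\rho\in C_c^\infty(0,\frac14)$ is a cutoff. This field is divergence-free, compactly supported in the square $(-\frac12,\frac12)^2$, and bounded independently of $j$ and $\rho$. Given $\gamma>0$, we can choose $j$ and $\rho$ so that its time-one map is $z\mapsto-z$ outside a subset of the square of area $\gamma$.

\emph{The field.} The strip $S_k=(0,1)\times(0,2^{-k})$ is a row of $2^k$ squares. Starting from the time interval $[0,1]$, repeatedly remove open middle fifths, so that generation $k\ge0$ consists of $2^k$ intervals of length $(2/5)^k$. During the middle fifth of each of them, turn all squares of $S_k$ by the rescaled field above, with $\gamma=2^{-k-2}$. Set $u=0$ otherwise. In generation $k$ we have $|u|\le C(5/4)^k$, and so $\|u(t)\|_{L^2}^2\le C(25/32)^k$. A compact subset of $\Omega$ meets only finitely many $S_k$, so $u$ is smooth in $Q$.

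\emph{The solution.} Fix $n$, and let $m_n$ start from zero. During each interval of generation $n$, set $m_n=1$ on $S_n$ and leave it unchanged elsewhere. At all other times, transport it by $u$. Then $m_n$ is a solution with datum zero in $\Omega\setminus\overline{S_n}$.

Let $a_k$ be the smallest fraction of $S_k$ covered by $\{m_n=1\}$ at the end of an interval of generation $k$, so that $a_n=1$. An interval of generation $k<n$ has three parts. The first fills a fraction at least $a_{k+1}$ of the lower half of $S_k$. The second moves this to the upper half, losing at most the fraction $2^{-k-2}$ of $S_k$. The third fills the lower half again and leaves the upper half untouched. Hence $a_k\ge a_{k+1}-2^{-k-2}$, and so $a_0\ge\frac12$. Thus $\int_\Omega m_n(t)\ge\frac12$ for $t\in[1,2]$, and any weak* limit $m$ of the $m_n$ has the required properties.
\end{ex}

The field in Example~\ref{ex2} is not an Euler flow, so neither example refutes the statement of \cite{SWW}. Together they show that the transport argument can be completed only by combining the equations of motion with the boundary condition to exclude inflow. We leave open whether this is possible.

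\end{document}
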